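\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scaling Laws for the Mode-Coupling Equations]
{A Proof of the Scaling Laws for the Mode-Coupling Equations of the Glass Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 45D05, 45G15, 45M05; Secondary: 82C44, 82D30}
\keywords{Nonlinear Volterra equations, resolvent, long memory, mode-coupling theory, critical exponents, von Schweidler law, spherical spin glass.}

\begin{abstract}
We study the nonlinear Volterra equations of the overdamped mode-coupling theory, with any finite number of components, near a generic glass transition singularity. We prove the asymptotic laws which were derived for these equations by formal expansion in the 1980s. At the singularity the correlation functions approach their plateau like a constant multiple of $t^{-a}$. At distance $|\sigma|$ from it they obey two scaling laws. On the liquid side they leave the plateau like $t^b$ and relax at a time asymptotic to a constant multiple of $|\sigma|^{-1/(2a)-1/(2b)}$. Neither regular variation nor the existence of a scaling limit is assumed. In particular, we obtain the dynamical critical exponents of the spherical $p$-spin glass for every $p\ge3$.
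\end{abstract}

\maketitle

\section{Introduction}

When a liquid is cooled towards its glass transition, density correlations decay in two steps, separated by a plateau whose duration grows rapidly. The standard microscopic description of this phenomenon is the \emph{mode-coupling theory} of Leutheusser \cite{Leu} and Bengtzelius, G\"otze and Sj\"olander \cite{BGS}; see the monograph of G\"otze \cite{Gbook}. In its overdamped form, the correlation functions $\phi=(\phi_1,\dots,\phi_N)$ solve
\begin{equation}\label{eq.mct}
\nu_i\phi_i'(t)+\phi_i(t)+\int_0^t m_i(t-s)\phi_i'(s)\,ds=0,
\qquad m_i=F_i^\sigma(\phi),\qquad \phi_i(0)=1.
\end{equation}
Here $\nu_i>0$, the $F_i^\sigma$ are polynomials with non-negative coefficients, and $\sigma$ is a control parameter. With $N=1$, the same equation governs the equilibrium Langevin dynamics of spherical spin glasses. This was predicted by Crisanti, Horner and Sommers \cite{CHS}; rigorous derivations are due to Dembo, Guionnet and Mazza \cite{DGM} and Dembo and Subag \cite{DS}.

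The theory is compared with experiment mainly through its asymptotic predictions, see G\"otze \cite{G85} and Franosch et al.~\cite{FFGMS}. Suppose that a generic singularity, with plateau $f$, lies at $\sigma=0$. It determines a number $\lambda\in(0,1)$, and hence exponents $a\in(0,1/2)$ and $b>0$ through
\begin{equation}\label{eq.ab}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\lambda=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}.
\end{equation}
The \emph{critical law}, the \emph{first scaling law} and the \emph{second scaling law} assert respectively that
\begin{align}
\phi_i^0(t)-f_i&\sim h_i(t_0/t)^a, && t\to\infty,\label{eq.law1}\\
|\sigma|^{-1/2}\bigl(\phi_i^\sigma(t_\sigma t)-f_i\bigr)&\to h_i\,g_\pm(t), && \sigma\to0\pm,\label{eq.law2}\\
\phi_i^\sigma(\tau_\sigma t)&\to\Phi_i(t), && \sigma\to0-.\label{eq.law3}
\end{align}
The two time scales are $t_\sigma\propto|\sigma|^{-1/(2a)}$ and $\tau_\sigma\propto|\sigma|^{-\gamma}$, where $\gamma=1/(2a)+1/(2b)$. The functions $g_\pm$ depend only on $\lambda$, and $\Phi$ obeys \emph{von Schweidler's law} $f_i-\Phi_i(t)\sim h_it^b$ as $t\to0$.

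The derivations of these laws postulate a power law or a scaling form and then match expansions. The rigorous theory has concentrated on other questions. G\"otze and Sj\"ogren \cite{GS} proved existence, uniqueness and complete monotonicity of solutions, identified their limits, and obtained exponential convergence away from the singularities. Franosch and Voigtmann \cite{FV} treated mixtures, while Haussmann \cite{Hau}, Saal \cite{Saal} and Franosch \cite{Fra} studied well-posedness and long-time limits for equations with inertia. For $N=1$, it is observed in \cite{DGM} that exponential convergence fails at a singularity. We know of no earlier proof of \eqref{eq.law1}, \eqref{eq.law2} or \eqref{eq.law3}, or of the value of $\gamma$, even for a single equation with $F(x)=vx^2$.

We prove all three laws, for every $N$. Our starting point is the method by which Appleby and Krol \cite{AK} obtained long memory in a linear Volterra equation. They write the equation for the resolvent as $r+k*r=1$, deduce from the log-convexity of $k$ that $r$ is monotone, and use monotonicity to convert averaged information on $r$ into a pointwise rate. For \eqref{eq.mct}, the function $-\nu_i\phi_i'$ solves exactly this equation, with the log-convex kernel $k=(1+m_i)/\nu_i$. The difference is that in \cite{AK} the kernel is given and regularly varying, so that a Tauberian theorem applies. Here it depends on the solution, and its regular variation is part of the problem.

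Our first group of results concerns the plateau. We separate from the memory term a bilinear form which is non-negative on decreasing functions. Monotonicity of the resolvent bounds this form on both sides, which determines $\phi_i'$ up to constant factors, uniformly in $\sigma$. The system then reduces to one scalar equation with a controlled error. We show that the two power laws solving that equation are stable over arbitrarily long ranges of time, and \eqref{eq.law1} follows.

Our second group of results uses this stability twice. It carries the constant $t_0$ from times of order one to times of order $t_\sigma$, and then carries the amplitude of $t^b$ from $t_\sigma$ to $\tau_\sigma$. This proves \eqref{eq.law2} and \eqref{eq.law3}, and gives the exact asymptotics of the mean relaxation time. The uniqueness of the limits is obtained by a sliding argument in the manner of Berestycki and Nirenberg \cite{BN}. The underlying maximum principle is of the kind familiar for fractional derivatives, see e.g.~Luchko \cite{Luc}.

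Equations with inertia, matrix-valued equations and the degenerate singularities with $\lambda=1$ are not treated here.

\section{The mode-coupling Volterra equations}

\subsection{Mathematical Preliminaries}
We write $U\sim V$ if $U/V\to1$, and $U\asymp V$ if $cV\le U\le CV$. The positive constants $c,C$ may change from line to line, but never depend on $t$ or $\sigma$. Vectors carry the maximum norm and the componentwise order, and $(U*V)(t)=\int_0^tU(t-s)V(s)\,ds$.

A function $U$ on $(0,\infty)$ is \emph{completely monotone} if it is the Laplace transform of a non-negative measure on $[0,\infty)$. It is then either constant or has $U'<0$ everywhere, and $t|U'(t)|\le\sup U$. It extends holomorphically to $\Re z>0$, with $|U(z)|\le U(\Re z)$. By Montel's theorem, a sequence of such functions which is bounded at each small $t>0$ has a subsequence converging locally uniformly, with all derivatives, to a completely monotone function.

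For $C^1$ functions $U,V$ on $(0,T)$ such that $sU'(s)$ and $sV'(s)$ are integrable at zero, define the symmetric bilinear form
\begin{equation}\label{eq.Q}
Q[U,V](t)=\iint_{\substack{0<s,u<t\\ s+u>t}}U'(u)V'(s)\,du\,ds
=\int_0^tU'(t-s)\bigl(V(t)-V(s)\bigr)\,ds.
\end{equation}
The double integral converges absolutely, since one of $s,u$ exceeds $t/2$. The form commutes with dilations of time. Splitting the convolution at $t/2$ shows that $(U*U)'(t)$ and $U(t)^2-Q[U,U](t)$ both equal $U(t/2)^2+2\int_0^{t/2}U(s)U'(t-s)\,ds$. Hence
\begin{equation}\label{eq.Qconv}
Q[U,V]=UV-(U*V)'.
\end{equation}
In particular, for $y>-1/2$,
\begin{equation}\label{eq.Qpower}
Q[t^y,t^y]=\bigl(1-\Lambda(y)\bigr)t^{2y},\qquad \Lambda(y):=\frac{\Gamma(1+y)^2}{\Gamma(1+2y)}.
\end{equation}
The function $\Lambda$ increases from $0$ to $1$ on $(-1/2,0]$ and decreases to $0$ on $[0,\infty)$. Thus \eqref{eq.ab} determines $a$ and $b$ uniquely.

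For a convex decreasing function $H$, put $\rho_H=-H'$ and
\[
J_H(t)=\int_0^ts\rho_H(s)\,ds=\int_0^t\bigl(H(s)-H(t)\bigr)\,ds.
\]
For fixed $s$, the variable $u$ in \eqref{eq.Q} ranges over an interval of length $s$. Since $\rho_H$ is non-increasing, it follows that
\begin{equation}\label{eq.Qbounds}
\tfrac12t^2\rho_H(t)^2\le\rho_H(t)J_H(t)\le Q[H,H](t)\le2\rho_H(t/2)J_H(t).
\end{equation}
Let $Q_\theta$ denote the part of the double integral where $\min(s,u)\le\theta t$. In the same way,
\begin{equation}\label{eq.corner}
Q_\theta[H,H](t)\le2\rho_H(t/2)J_H(\theta t),\qquad0<\theta\le1.
\end{equation}

\subsection{The resolvent form of the equations}
Throughout, $\sigma$ ranges over a neighbourhood of zero. The $F_i^\sigma$ are polynomials of bounded degree with $F_i^\sigma(0)=0$, and their coefficients are non-negative $C^2$ functions of $\sigma$. The only result on \eqref{eq.mct} which we take from the literature is the following.

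\begin{theorem}[\cite{GS}; see also {\cite[Chapter 4]{Gbook}}]\label{thm.GS}
Equation \eqref{eq.mct} has a unique solution $\phi=\phi^\sigma$ in $C^1([0,\infty);\mathbb R^N)$, and each component $\phi_i$ is completely monotone.
\end{theorem}

Consequently each $m_i$ is completely monotone. The functions $r_i=-\phi_i'$ are positive, non-increasing and convex, and they obey
\begin{equation}\label{eq.res}
\nu_ir_i+(1+m_i)*r_i=1.
\end{equation}
Gronwall's inequality applied to \eqref{eq.res} shows that $r^\sigma\to r^0$ and $\phi^\sigma\to\phi^0$ uniformly on bounded intervals as $\sigma\to0$.

Since $m_i*r_i=m_i(1-\phi_i)+Q[m_i,\phi_i]$, equation \eqref{eq.mct} can be written as
\begin{equation}\label{eq.main}
\nu_ir_i+Q[m_i,\phi_i]=\Delta_i^\sigma(\phi),\qquad
\Delta_i^\sigma(x):=x_i-(1-x_i)F_i^\sigma(x).
\end{equation}
Both terms on the left are non-negative and tend to zero as $t\to\infty$. Therefore
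\[
f:=\lim_{t\to\infty}\phi^0(t)\in[0,1)^N
\]
satisfies $\Delta^0(f)=0$. If $N=1$, then $f$ is the largest zero of $\Delta^0$ in $[0,1]$, because $\Delta^0(\phi^0(t))>0$ for all $t$.

\subsection{Generic singularities}
Let $A_{ij}=(1-f_i)^2\partial_jF_i^0(f)$. Then
\begin{equation}\label{eq.jac}
\partial_j\Delta_i^0(f)=\frac{\delta_{ij}-A_{ij}}{1-f_i}.
\end{equation}
We impose the usual conditions for a generic, or fold, singularity. The first is
\begin{enumerate}
\item[(C1)] the matrix $A$ is irreducible and has spectral radius one.
\end{enumerate}
By the Perron--Frobenius theorem, the right and left kernels of the matrix \eqref{eq.jac} are then spanned by strictly positive vectors $h$ and $\ell$. We normalise them so that
\begin{equation}\label{eq.norm}
\sum_i\frac{\ell_ih_i^2}{(1-f_i)^2}=1.
\end{equation}
The other two conditions are
\begin{enumerate}
\item[(C2)] $\lambda:=\frac12\sum_{i,j,k}\ell_i(1-f_i)\,\partial_j\partial_kF_i^0(f)\,h_jh_k$ lies in $(0,1)$,
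\item[(C3)] $\sum_i\ell_i(1-f_i)\,\partial_\sigma F_i^\sigma(f)\big|_{\sigma=0}=1$.
\end{enumerate}

\begin{remark}
Whenever the sum in (C3) is non-zero, it can be made equal to one by a linear change of $\sigma$. Condition (C3) plays no role in statements about $\sigma=0$. For $N=1$ we have $\lambda=\frac12(1-f)^3(F^0)''(f)$.
\end{remark}

\section{Long memory at the singularity}

\subsection{Asymptotic behaviour of the resolvent}
Assume (C1)--(C3). We measure the distance from the plateau by
\[
G(t)=G^\sigma(t):=\frac1N\sum_i\frac{\phi_i^\sigma(t)-f_i}{h_i},
\qquad D(t):=\bigl(G(t)^2+|\sigma|\bigr)^{1/2},
\]
and write $\rho=\rho_G$ and $J=J_G$. The function $\rho$ is completely monotone, $D$ is positive, and $|D'|\le\rho$. The sign of the terms in \eqref{eq.main} forces the solution to pass $f$ along the direction $h$.

\begin{lemma}\label{lem.factor}
If $\eta>0$ is small enough, $|\sigma|\le\eta^2$ and $|\phi(t)-f|\le\eta$, then at time $t$
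\begin{equation}\label{eq.factor}
\phi-f=hG+O(D^2),\qquad
\ell\cdot\Delta^\sigma(\phi)=(1-\lambda)G^2-\sigma+O(D^3).
\end{equation}
The implied constants do not depend on $\eta$.
\end{lemma}

\begin{proof}
Put $x=\phi(t)-f$. As $\ell$ annihilates the matrix \eqref{eq.jac}, we have $\ell\cdot\Delta^\sigma(\phi)=O(|x|^2+|\sigma|)$. Every $\Delta_i^\sigma(\phi)$ is non-negative by \eqref{eq.main}, so each of them obeys the same bound. Hence $(I-A)x=O(|x|^2+|\sigma|)$.

The vector $x-hG$ lies in the hyperplane $\sum_iz_i/h_i=0$, on which $I-A$ is injective. Thus $x-hG=O(|x|^2+|\sigma|)$. For small $\eta$ this gives $|x|\le C(|G|+|\sigma|)$, and the first claim follows.

By Taylor's formula and (C3), $\ell\cdot\Delta^\sigma(\phi)$ equals
\[
\sum_i\ell_i\Bigl(x_i\sum_j\partial_jF_i^0(f)x_j-\frac{1-f_i}2\sum_{j,k}\partial_j\partial_kF_i^0(f)x_jx_k\Bigr)-\sigma+O(D^3).
\]
Insert $x=hG+O(D^2)$, and use $Ah=h$, \eqref{eq.norm} and (C2).
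\end{proof}

We now fix $\eta$ so small that, in addition, the following hold for $|\sigma|\le\eta^2$.
\begin{itemize}
\item $\partial_jF_i^\sigma(x)\ge\frac12\partial_jF_i^0(f)$ for all $x\in[0,1]^N$ with $\min_k(x_k-f_k)\ge-\eta$.
\item In the situation of Lemma \ref{lem.factor}, where $D=O(\eta)$, we have $D\le1/4$, and the two error terms in \eqref{eq.factor} are smaller than $\eta/2$ and $(1-\lambda)D^2/8$ respectively.
\end{itemize}
Next fix $t_*\ge1$ with $|\phi^0(t_*)-f|<\eta$. From now on constants may depend on $\eta$ and $t_*$, and $|\sigma|$ is taken small enough. In particular $c\le\phi_i^\sigma(t_*)-f_i<\eta$ for all $i$.

Let $c_0=\eta/(2|h|)$. At the first time after $t_*$ when $|\phi-f|=\eta$, if there is one, some component of $\phi-f$ equals $-\eta$. Then $G<-c_0$ by \eqref{eq.factor}. Since $G$ decreases, we conclude that
\begin{equation}\label{eq.inside}
|\phi(t)-f|<\eta\quad\text{whenever }t\ge t_*\text{ and }G(t)\ge-c_0.
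\end{equation}
With $K=(2/(1-\lambda))^{1/2}$ and $\inf\emptyset=\infty$, define
\[
S_\sigma=\inf\{t:G(t)=K|\sigma|^{1/2}\},\qquad
T_\sigma=\begin{cases}S_\sigma,&\sigma>0,\\ \inf\{t:G(t)=-c_0\},&\sigma\le0.\end{cases}
\]
Then $S_\sigma\le T_\sigma$ and $S_0=T_0=\infty$. By continuity in $\sigma$, we have $S_\sigma\to\infty$ as $\sigma\to0$.

\begin{theorem}\label{thm.res}
Suppose that (C1)--(C3) hold. There is $\kappa\in(0,1]$ such that the following estimates hold uniformly for small $|\sigma|$.
\begin{enumerate}
\item[(i)] For $t_*\le t<T_\sigma$, we have $t|D'(t)|\le t\rho(t)\le CD(t)$.
\item[(ii)] For $t_*\le t<T_\sigma/2$ and $0<s\le t$,
\[
t\rho(t)\asymp D(t),\qquad J(t)\asymp tD(t),\qquad J(s)\le(s/t)^\kappa J(t).
\]
\item[(iii)] For $8t_*\le t<T_\sigma/2$,
\[
\bigl|Q[G,G]-(1-\lambda)G^2+\sigma\bigr|\le CD^2\bigl(D^{\kappa/4}+t^{-\kappa}\bigr).
\]
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec.proofres}. Integrating (i) yields
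\begin{equation}\label{eq.doubling}
(s/t)^C\le D(s)/D(t)\le(t/s)^C,\qquad t_*\le s\le t\le T_\sigma.
\end{equation}
Also $T_\sigma<\infty$ for $\sigma\ne0$. Otherwise (ii) would give $t\rho(t)\ge c|\sigma|^{1/2}$ for all $t\ge t_*$, although $G$ is bounded.

\subsection{Asymptotic behaviour of the correlation functions}
Where $|\sigma|$ is small compared with $G^2$, Theorem \ref{thm.res} says that $G$ almost solves $Q[G,G]=(1-\lambda)G^2$. By \eqref{eq.Qpower}, this equation has the decreasing solutions $t^{-a}$ and $-t^b$.

Let $y\in\{-a,b\}$ and $0<S<T\le\infty$. Let $H$ be a convex decreasing $C^1$ function on $(0,T)$, integrable at zero. We call $H$ an \emph{approximate power of exponent $y$ on $[S,T)$}, with constants $M\ge1$ and $\delta\in(0,1/2]$, if for all $S\le s\le t<T$ we have $yH(t)<0$ and
\begin{enumerate}
\item[(P1)] $M^{-1}|H(t)|\le t\rho_H(t)\le M|H(t)|$,
\item[(P2)] $\int_0^s|H(u)|\,du\le M(s/t)^\delta\,t|H(t)|$,
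\item[(P3)] $|Q[H,H](t)-(1-\lambda)H(t)^2|\le MH(t)^2\bigl((S/t)^\delta+(t/T)^\delta\bigr)$.
\end{enumerate}
These conditions are invariant under changes of the units of $t$ and $H$. The point of the next theorem is that its error does not grow with $T/S$.

\begin{theorem}\label{thm.stab}
Let $H$ be an approximate power of exponent $y$ on $[S,T)$, and put $w(t)=t^{-y}|H(t)|$ on that interval.
\begin{enumerate}
\item[(i)] There are $C$ and $L_0$, depending only on $M$, $\delta$ and $\lambda$, such that for $L\ge L_0$, $t_1\ge S$ and $Lt_1\le t\le T/L$,
\[
e^{-CL^{-\delta}}\min_{[t_1,Lt_1]}w\le w(t)\le e^{CL^{-\delta}}\max_{[t_1,Lt_1]}w.
\]
\item[(ii)] If $T=\infty$, then $w(t)$ converges to a limit in $(0,\infty)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec.proofstab}. The theorem applies to $G$ both above and below the plateau.

\begin{lemma}\label{lem.approx}
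Suppose that $|G|\ge|\sigma|^{1/2}$ on an interval $[S,T)\subset[8t_*,T_\sigma/2)$. Then $G$ is an approximate power on $[S,T)$, of exponent $-a$ if $G>0$ and of exponent $b$ if $G<0$. The constants do not depend on $\sigma$, $S$ or $T$.
\end{lemma}

\begin{proof}
On this interval $D\asymp|G|$, so Theorem \ref{thm.res}(ii) gives (P1). It also gives (P2), because
\[
\int_0^s|G(u)|\,du\le J(s)+s|G(s)|\le CJ(s)\le C(s/t)^\kappa t|G(t)|.
\]
By Theorem \ref{thm.res}(iii), the left side of (P3) is at most
\[
CG^2\bigl(|\sigma|/G^2+|G|^{\kappa/4}+(S/t)^{\kappa}\bigr).
\]
By (P1), $\log|G|$ changes at rate at least $c$ as a function of $\log t$. It decreases if $G>0$ and increases if $G<0$. As $|\sigma|^{1/2}\le|G|\le1$ throughout the interval, we obtain
\begin{align*}
|G(t)|&\le(S/t)^c,& |\sigma|/G(t)^2&\le(t/T)^{2c}&&\text{if }G>0,\\
|G(t)|&\le(t/T)^c,& |\sigma|/G(t)^2&\le(S/t)^{2c}&&\text{if }G<0.
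\end{align*}
Hence (P3) holds for a small enough $\delta$.
\end{proof}

We can now prove the critical law.

\begin{theorem}\label{thm.critical}
Suppose that (C1) and (C2) hold. There is $t_0\in(0,\infty)$ such that
\[
\lim_{t\to\infty}t^a\bigl(\phi_i^0(t)-f_i\bigr)=h_it_0^a,\qquad i=1,\dots,N.
\]
\end{theorem}

\begin{proof}
The function $G^0$ is positive. By Lemma \ref{lem.approx}, it is an approximate power of exponent $-a$ on $[8t_*,\infty)$. By Theorem \ref{thm.stab}(ii), $t^aG^0(t)$ has a positive finite limit, which we call $t_0^a$. Now apply \eqref{eq.factor}.
\end{proof}

\begin{remark}
Since $a<1/2$, the function $\phi_i^0-f_i$ is neither integrable nor square integrable. As $r_i$ is monotone, the monotone density theorem gives $r_i(t)\sim ah_it_0^at^{-1-a}$, just as it gives the rate of the resolvent in \cite{AK}. In the linear setting of that paper the rate inherits a slowly varying factor from the kernel. Here the nonlinearity selects the exponent and excludes such a factor.
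\end{remark}

\section{Two-step relaxation near the singularity}

\subsection{The first scaling law}
For $\sigma\ne0$ put $t_\sigma=t_0|\sigma|^{-1/(2a)}$.

\begin{theorem}\label{thm.beta}
Suppose that (C1)--(C3) hold. For each choice of sign, there is a unique function $g_\pm$ on $(0,\infty)$ such that $-g_\pm'$ is completely monotone and
\begin{equation}\label{eq.beta}
(g_\pm*g_\pm)'=\lambda g_\pm^2\pm1,\qquad \lim_{t\to0}t^ag_\pm(t)=1.
\end{equation}
Locally uniformly in $t\in(0,\infty)$,
\begin{equation}\label{eq.betalim}
\lim_{\sigma\to0\pm}\frac{\phi_i^\sigma(t_\sigma t)-f_i}{|\sigma|^{1/2}}=h_i\,g_\pm(t).
\end{equation}
Moreover, there is $B\in(0,\infty)$, depending only on $\lambda$, such that
\begin{equation}\label{eq.betatails}
\lim_{t\to\infty}g_+(t)=(1-\lambda)^{-1/2},\qquad \lim_{t\to\infty}t^{-b}g_-(t)=-B.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq.Qconv}, the equation in \eqref{eq.beta} is equivalent to
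\begin{equation}\label{eq.betaQ}
Q[g,g]=(1-\lambda)g^2\mp1.
\end{equation}

\emph{Uniqueness.} Let $g$ and $\tilde g$ be two solutions, and put $V(t)=\tilde g(\theta t)$ with $\theta>1$. Then $V$ solves \eqref{eq.betaQ}, and $g>V$ near zero. At a first time $t$ with $g(t)=V(t)$, formula \eqref{eq.Q} would give
\[
0=Q[g+V,g-V](t)=\int_0^t|(g+V)'(t-s)|\,(g-V)(s)\,ds>0.
\]
So $g>V$ everywhere. Letting $\theta\to1$ gives $g\ge\tilde g$, and by symmetry $g=\tilde g$.

\emph{Matching with the critical law.} By Lemma \ref{lem.approx}, $G^\sigma$ is an approximate power of exponent $-a$ on $[8t_*,S_\sigma/2)$. Given $\eps>0$, choose $L\ge L_0$ with $CL^{-\delta}\le\eps$ in Theorem \ref{thm.stab}(i). Then choose $t_1\ge8t_*$ such that $(t/t_0)^aG^0(t)$ lies between $e^{-\eps}$ and $e^\eps$ for $t\ge t_1$. Since $G^\sigma\to G^0$ uniformly on $[t_1,Lt_1]$, that theorem gives, for small $|\sigma|$,
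\begin{equation}\label{eq.match1}
e^{-3\eps}\le(t/t_0)^aG^\sigma(t)\le e^{3\eps},\qquad t_1\le t\le S_\sigma/(2L).
\end{equation}
Take $\eps=1$ for a moment. At the right endpoint $G^\sigma\asymp|\sigma|^{1/2}$ by \eqref{eq.doubling}, and hence $S_\sigma\asymp t_\sigma$. Put
\[
g_\sigma(t)=|\sigma|^{-1/2}G^\sigma(t_\sigma t).
\]
Since $\eps$ in \eqref{eq.match1} is arbitrary, we obtain
\begin{equation}\label{eq.match1b}
\lim_{t\to0}\limsup_{\sigma\to0}|t^ag_\sigma(t)-1|=0.
\end{equation}

\emph{Convergence.} By \eqref{eq.match1b} and Theorem \ref{thm.res}(i), both $g_\sigma(t)$ and $g_\sigma'(t)$ stay bounded as $\sigma\to0$, for each small $t$. The functions $-g_\sigma'$ are completely monotone. Thus every sequence $\sigma\to0\pm$ has a subsequence along which $g_\sigma$ converges locally uniformly on $(0,\infty)$, with all derivatives. The limit $g$ has $-g'$ completely monotone, and $t^ag(t)\to1$ as $t\to0$.

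Fix $t<\liminf T_\sigma/(2t_\sigma)$; this lower limit is positive because $T_\sigma\ge S_\sigma$. By \eqref{eq.corner}, \eqref{eq.doubling} and Theorem \ref{thm.res}(ii),
\[
Q_\theta[g_\sigma,g_\sigma](t)\le C\theta^\kappa\bigl(1+g_\sigma(t)^2\bigr).
\]
On the remainder of the domain in \eqref{eq.Q} the integrands converge uniformly. Hence $Q[g_\sigma,g_\sigma](t)\to Q[g,g](t)$. Dividing the estimate of Theorem \ref{thm.res}(iii) by $|\sigma|$, we see that $g$ satisfies \eqref{eq.betaQ} at $t$.

Both sides of \eqref{eq.betaQ} are holomorphic in $\Re z>0$. For the left side, write
\[
Q[g,g](z)=z^2\iint_{\substack{0<s,u<1\\s+u>1}}g'(zs)g'(zu)\,ds\,du
\]
and use $|g'(zs)|\le|g'(s\Re z)|$ and dominated convergence. So \eqref{eq.betaQ} holds for all $t>0$. This proves the existence of $g_\pm$, and uniqueness gives $g_\sigma\to g_\pm$ as $\sigma\to0\pm$. Now \eqref{eq.betalim} follows from \eqref{eq.inside} and \eqref{eq.factor}.

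\emph{Behaviour at infinity.} As $Q[g_+,g_+]\ge0$, the decreasing function $g_+$ never falls below $(1-\lambda)^{-1/2}$, and so it converges. By convexity $tg_+'(t)\to0$, and then $Q[g_+,g_+]\to0$ by \eqref{eq.Qbounds}. This gives the first limit in \eqref{eq.betatails}.

Let $\sigma<0$. We have $D(S_\sigma)\asymp|\sigma|^{1/2}$ and $D(T_\sigma)\ge c_0$, so \eqref{eq.doubling} shows that $T_\sigma/t_\sigma\to\infty$. Theorem \ref{thm.res}(ii) therefore gives $-tg_-'(t)\ge c$ for all $t>0$. Hence there is $s_1$ with $g_-(s_1)=-2$. By Lemma \ref{lem.approx}, for small $\sigma<0$,
\begin{equation}\label{eq.below}
g_\sigma\text{ is an approximate power of exponent }b\text{ on }\bigl[s_1,T_\sigma/(2t_\sigma)\bigr),
\end{equation}
with constants independent of $\sigma$. Conditions (P1)--(P3) pass to the limit: we use Fatou's lemma for (P2), and the convergence of $Q[g_\sigma,g_\sigma]$ for (P3). Thus $g_-$ is an approximate power of exponent $b$ on $[s_1,\infty)$, and Theorem \ref{thm.stab}(ii) gives the second limit in \eqref{eq.betatails}. By uniqueness, $B$ depends only on $\lambda$.
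\end{proof}

\subsection{The second scaling law and the relaxation time}
For $\sigma<0$ put
\[
\tau_\sigma=t_0B^{-1/b}|\sigma|^{-\gamma},\qquad\gamma=\frac1{2a}+\frac1{2b}.
\]

\begin{theorem}\label{thm.alpha}
Suppose that (C1)--(C3) hold. There is a unique vector $\Phi$ of completely monotone functions such that, for all $i$,
\begin{equation}\label{eq.alpha}
\Phi_i=F_i^0(\Phi)-\bigl(F_i^0(\Phi)*\Phi_i\bigr)',\qquad
\lim_{t\to0}\frac{f_i-\Phi_i(t)}{t^b}=h_i.
\end{equation}
Locally uniformly in $t\in(0,\infty)$,
\[
\lim_{\sigma\to0-}\phi^\sigma(\tau_\sigma t)=\Phi(t).
\]
\end{theorem}

\begin{proof}
By \eqref{eq.Qconv}, the equation in \eqref{eq.alpha} is equivalent to
\begin{equation}\label{eq.alphaQ}
Q[F_i^0(\Phi),\Phi_i]=\Delta_i^0(\Phi).
\end{equation}

\emph{Uniqueness.} Let $\Phi$ and $\tilde\Phi$ be two solutions, and put $\Psi(t)=\tilde\Phi(\theta t)$ with $\theta>1$. Then $\Psi$ solves \eqref{eq.alphaQ}, and $\Phi_i>\Psi_i$ near zero for every $i$. Suppose that $t$ is the first time at which $\Phi_i(t)=\Psi_i(t)$ for some $i$. Put $U=F_i^0(\Phi)$ and $V=U-F_i^0(\Psi)$, so that $V\ge0$ on $(0,t]$. Subtracting the two equations gives
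\[
Q[U,\Phi_i-\Psi_i](t)+Q[\Psi_i,V](t)=-\bigl(1-\Psi_i(t)\bigr)V(t).
\]
The function $U$ is completely monotone. It is not constant, by the limit in \eqref{eq.alpha} and $Ah=h$. So the first term is strictly positive, by \eqref{eq.Q}. By the same formula, the second term is at least $-(f_i-\Psi_i(t))V(t)$. As $f_i<1$, this is a contradiction. Letting $\theta\to1$ and exchanging the two solutions gives $\Phi=\tilde\Phi$.

\emph{Matching with the first scaling law.} Since $(t_\sigma/\tau_\sigma)^b=B|\sigma|^{1/2}$, we have
\[
-(t_\sigma t/\tau_\sigma)^{-b}G^\sigma(t_\sigma t)=-\frac{g_\sigma(t)}{Bt^b}.
\]
Given $\eps>0$, choose $L$ as in the previous proof. Choose $t_1\ge s_1$ such that $-g_-(t)/(Bt^b)$ lies between $e^{-\eps}$ and $e^\eps$ for $t\ge t_1$. We know that $g_\sigma\to g_-$ uniformly on $[t_1,Lt_1]$. Hence \eqref{eq.below} and Theorem \ref{thm.stab}(i) give, for small $\sigma<0$,
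\[
e^{-3\eps}\le-(t/\tau_\sigma)^{-b}G^\sigma(t)\le e^{3\eps},\qquad t_1t_\sigma\le t\le T_\sigma/(2L).
\]
For $\eps=1$, we have $|G^\sigma|\asymp1$ at the right endpoint by \eqref{eq.doubling}. Thus $T_\sigma\asymp\tau_\sigma$. Since $t_\sigma/\tau_\sigma\to0$ and $\eps$ is arbitrary, \eqref{eq.factor} now yields
\begin{equation}\label{eq.match2}
\lim_{t\to0}\limsup_{\sigma\to0-}\Bigl|\frac{f_i-\phi_i^\sigma(\tau_\sigma t)}{t^b}-h_i\Bigr|=0.
\end{equation}

\emph{Convergence.} The functions $\phi_i^\sigma(\tau_\sigma\,\cdot)$ are completely monotone and bounded by one. Every sequence $\sigma\to0-$ therefore has a subsequence along which they converge locally uniformly, with all derivatives, to completely monotone functions $\Phi_i$. By \eqref{eq.match2}, these satisfy the limit relation in \eqref{eq.alpha}.

Evaluate \eqref{eq.main} at time $\tau_\sigma t$. Complete monotonicity gives $r_i(s)+|m_i'(s)|\le C/s$. Hence $\nu_ir_i(\tau_\sigma t)\to0$, and $Q_\theta[m_i,\phi_i]\le C\theta$ at all times. We may thus pass to the limit and obtain \eqref{eq.alphaQ}. Uniqueness shows that the whole family converges.
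\end{proof}

In particular, for any level $x\in(\Phi_i(\infty),f_i)$, the time at which $\phi_i^\sigma$ reaches $x$ is asymptotic to $\Phi_i^{-1}(x)\tau_\sigma$. To treat the mean relaxation time, we must exclude a further arrest below the plateau. We assume that
\begin{enumerate}
\item[(C4)] the only zeros $x$ of $\Delta^0$ with $0\le x\le f$ are $0$ and $f$, and the Jacobian matrix of $F^0$ at $0$ has spectral radius less than one.
\end{enumerate}

\begin{corollary}\label{cor.mean}
Suppose that (C1)--(C4) hold. Then each $\Phi_i$ is integrable, and
\[
\lim_{\sigma\to0-}|\sigma|^\gamma\int_0^\infty\phi_i^\sigma(t)\,dt=t_0B^{-1/b}\int_0^\infty\Phi_i(t)\,dt>0.
\]
\end{corollary}

\begin{proof}
Letting $t\to\infty$ in \eqref{eq.alphaQ} shows that $\Delta^0(\Phi(\infty))=0$. Hence $\Phi(\infty)=0$ by (C4). Also by (C4), there is a non-negative matrix $Z$ of spectral radius less than one such that $F^\sigma(x)\le Zx$ for all small $x\ge0$ and small $|\sigma|$. By Theorem \ref{thm.alpha} and the monotonicity of $\phi$, there is $t_2$ such that, for small $\sigma<0$,
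\[
m(t)\le Z\phi(t)+C\,\mathbf 1_{[0,t_2\tau_\sigma]}(t),\qquad t\ge0.
\]
The Laplace transform of \eqref{eq.mct} is
\[
\hat\phi_i(s)=\bigl(\nu_i+\hat m_i(s)\bigr)\bigl(1-s\hat\phi_i(s)\bigr),\qquad s>0.
\]
Thus $\hat\phi(s)\le Z\hat\phi(s)+C\tau_\sigma$. Since $(I-Z)^{-1}$ is non-negative, we obtain $\hat\phi(0),\hat m(0)\le C\tau_\sigma$ and $\hat\phi_i(0)=\nu_i+\hat m_i(0)$. Therefore $v_i(s):=(\hat\phi_i(0)-\hat\phi_i(s))/s$ satisfies
\[
v_i(s)=\int_0^\infty\frac{1-e^{-st}}s\,m_i(t)\,dt+\hat\phi_i(s)\bigl(\nu_i+\hat m_i(s)\bigr)\le(Zv(s))_i+C\tau_\sigma^2.
\]
So $v(s)\le C\tau_\sigma^2$. Letting $s\to0$ gives $\int_0^\infty t\phi_i^\sigma(\tau_\sigma t)\,dt\le C$. This bound controls the tails uniformly and allows us to integrate the limit in Theorem \ref{thm.alpha}.
\end{proof}

\subsection{The spherical $p$-spin glass}
Consider the spherical spin glass in dimension $n$ whose Hamiltonian has covariance $n(\langle x,x'\rangle/n)^p$, where $p\ge3$. Start its Langevin dynamics $x_t$ from the Gibbs measure, with the inverse temperature $\beta$ normalised as in \cite{DGM,DS}. Let $n\to\infty$, and then let the confining potential tend to the hard spherical constraint. For $\beta$ up to the static transition, Dembo and Subag \cite{DS} show that $\langle x_t,x_0\rangle/n$ converges in probability to the solution $C_\beta$ of the equation studied in \cite{DGM}, namely
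\[
2C_\beta'+C_\beta+4p\beta^2\,C_\beta^{p-1}*C_\beta'=0,\qquad C_\beta(0)=1.
\]
This range contains the dynamical threshold $\beta_d$, given by
\[
4p\beta_d^2=\frac{(p-1)^{p-1}}{(p-2)^{p-2}}.
\]

\begin{corollary}
Let $p\ge3$, and let $a\approx0.395$ be the root in $(0,1/2)$ of $2\Gamma(1-a)^2=\Gamma(1-2a)$. There are $c_p,c_p'\in(0,\infty)$ such that
\begin{align*}
C_{\beta_d}(t)-\frac{p-2}{p-1}&\sim c_p\,t^{-a},&&t\to\infty,\\
\int_0^\infty C_\beta(t)\,dt&\sim c_p'\,(\beta_d-\beta)^{-\frac1{2a}-\frac12},&&\beta\uparrow\beta_d.
\end{align*}
Both scaling laws hold, with $\lambda=1/2$ and $b=1$.
\end{corollary}

\begin{proof}
Here $\Delta(x)=x\bigl(1-4p\beta^2x^{p-2}(1-x)\bigr)$. At $\beta_d$, its zeros in $[0,1]$ are $0$ and the double zero $f=(p-2)/(p-1)$. Together with $(F^0)'(0)=0$, this gives (C1) and (C4). Next, $(F^0)''(f)=(p-2)(F^0)'(f)/f=(1-f)^{-3}$, so $\lambda=1/2$ and $b=1$. Condition (C3) holds when $\sigma$ is a suitable positive multiple of $\beta-\beta_d$. Apply Theorems \ref{thm.critical}, \ref{thm.beta} and \ref{thm.alpha}, and Corollary \ref{cor.mean}.
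\end{proof}

\begin{example}
For $p=3$ we have $F^0(x)=4x^2$ and $f=1/2$, which is the overdamped form of the original model of \cite{Leu,BGS}. Take $h=1/2$. Substitution shows that $\Phi(t)=e^{-t}/2$ solves \eqref{eq.alpha}. By uniqueness, $\phi^\sigma(\tau_\sigma t)\to e^{-t}/2$, and the time scale diverges with exponent $\gamma\approx1.765$.
\end{example}

\section{Proof of Theorem \ref{thm.res}}\label{sec.proofres}

We first show that all the resolvents are comparable:
\begin{equation}\label{eq.comp}
r_i(t)\asymp-m_i'(t)\asymp\rho(t),\qquad0<t<T_\sigma.
\end{equation}
We have $-m_i'=\sum_j\partial_jF_i^\sigma(\phi)r_j$. By \eqref{eq.inside} and the choice of $\eta$,
\[
c\sum_jA_{ij}r_j\le-m_i'\le C\rho\quad\text{on }(0,T_\sigma).
\]
Every row of $A$ has a positive entry, so it is enough to compare the $r_i$ with each other. On $(0,t_*]$ we have $r_i\asymp1$, by continuity in $\sigma$. For larger $t$, differentiate \eqref{eq.res}. Since $r_i$ and $-m_i'$ are non-increasing,
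\[
\bigl(1+m_i(0)\bigr)r_i(t)=-\nu_ir_i'(t)+\bigl((-m_i')*r_i\bigr)(t)\ge-m_i'(t)\bigl(1-\phi_i(t)\bigr).
\]
For $t\ge t_*$ the last factor is bounded below. Hence $r_i\ge cr_j$ whenever $A_{ij}>0$, and the irreducibility of $A$ gives \eqref{eq.comp}.

\begin{proof}[Proof of (i) and (ii)]
On $[t_*,T_\sigma)$ we have $(1-\lambda)G^2-\sigma\ge(1-\lambda)D^2/4$. This is clear for $\sigma\le0$, and for $\sigma>0$ it follows from $G\ge K\sigma^{1/2}$. By \eqref{eq.factor} and the choice of $\eta$, we get $\ell\cdot\Delta^\sigma(\phi)\asymp D^2$. Thus \eqref{eq.main} and \eqref{eq.comp} give
\begin{equation}\label{eq.balance}
\rho+Q[G,G]\asymp D^2\quad\text{on }[t_*,T_\sigma).
\end{equation}
The lower bounds in \eqref{eq.Qbounds} now yield
\begin{equation}\label{eq.upper}
t\rho\le CD,\qquad\rho J\le CD^2.
\end{equation}
This proves (i), and with it \eqref{eq.doubling}.

Next let $z=J/(tD)$. Using $J'=t\rho$, $|D'|\le\rho$ and \eqref{eq.upper}, we find
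\[
tz'=\frac{t\rho}D-z-\frac{JD'}{D^2}\le\frac{t\rho}D-z+\frac{\rho J}{D^2}\le C-z.
\]
As $z(t_*)\le C$, it follows that $J\le CtD$ on $[t_*,T_\sigma)$.

Let $t_*\le t<T_\sigma/2$. Apply \eqref{eq.balance} and the upper bound in \eqref{eq.Qbounds} at time $2t$. Since $J(2t)\ge J(t_*)\ge c$,
\[
D(2t)^2\le C\rho(t)\bigl(1+J(2t)\bigr)\le C\rho(t)J(2t)\le Ct\rho(t)D(2t).
\]
By \eqref{eq.doubling}, this gives $t\rho(t)\ge cD(t)$. Hence also $J\ge t^2\rho/2\ge ctD$.

Finally, $tJ'/J=t^2\rho/J$ is now bounded below on $[t_*,T_\sigma/2)$. It is also bounded below on $(0,t_*]$, where $\rho\asymp1$. Let $\kappa\in(0,1]$ be a common lower bound. Integration gives the last estimate in (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
We first show that the first relation in \eqref{eq.factor} may be differentiated. Let $4t_*\le s<T_\sigma/2$ and $v=\phi_i-f_i-h_iG$. On $[s/2,s]$ we have $|v|\le CD(s)^2$, by \eqref{eq.factor} and \eqref{eq.doubling}. Each $\phi_j''$ is non-negative and non-increasing, so on the same interval
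\[
|v''|\le C\max_j\phi_j''(s/2)\le\frac Cs\max_jr_j(s/4)\le\frac{CD(s)}{s^2}.
\]
Taylor's formula at $s$, with the backward step $sD(s)^{1/2}\le s/2$, gives
\[
|v'(s)|\le CD(s)^{3/2}/s\le CD(s)^{1/2}\rho(s).
\]
Also $\partial_jF_i^\sigma(\phi)=\partial_jF_i^0(f)+O(D)$ and $Ah=h$. Therefore, at time $s$,
\begin{equation}\label{eq.deriv}
r_i=h_i\rho\,\bigl(1+O(D^{1/2})\bigr),\qquad
-m_i'=\frac{h_i\rho}{(1-f_i)^2}\,\bigl(1+O(D^{1/2})\bigr).
\end{equation}

Now let $8t_*\le t<T_\sigma/2$, and put $\theta=\max\{D(t)^{1/2},4t_*/t\}\le1/2$. By \eqref{eq.comp}, \eqref{eq.corner} and (ii), both $Q_\theta[m_i,\phi_i](t)$ and $Q_\theta[G,G](t)$ are at most $C\theta^\kappa D(t)^2$. For $\theta t\le s\le t$ we have $s\ge4t_*$ and
\[
D(s)\le\frac{CJ(s)}s\le\frac{CJ(t)}{\theta t}\le\frac{CD(t)}\theta\le CD(t)^{1/2}.
\]
So on the remainder of the domain in \eqref{eq.Q}, the relative errors in \eqref{eq.deriv} are $O(D(t)^{1/4})$. Using \eqref{eq.norm} and \eqref{eq.balance}, we obtain
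\[
\sum_i\ell_iQ[m_i,\phi_i]=Q[G,G]+O\bigl(D^2(\theta^\kappa+D^{1/4})\bigr).
\]
By (ii) we have $J(t)\ge ct^\kappa$, and so \eqref{eq.upper} gives
\[
\sum_i\ell_i\nu_ir_i\le C\rho\le CD^2/J\le CD^2t^{-\kappa}.
\]
Multiply \eqref{eq.main} by $\ell_i$, sum over $i$, and compare with the second relation in \eqref{eq.factor}. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm.stab}}\label{sec.proofstab}

In this section constants depend only on $M$, $\delta$ and $\lambda$, unless indicated by a subscript. Extend $w$ to $(0,T)$ by $w(s)=-\operatorname{sgn}(y)s^{-y}H(s)$. We begin by showing that $w(t)$ is close to a weighted average of its past values.

Fix $t\in[S,T)$, and let $P(s)=H(t)(s/t)^y$ be the exact power which agrees with $H$ at $t$. It is decreasing, because $yH(t)<0$. By \eqref{eq.Qpower} and \eqref{eq.ab}, $Q[P,P](t)=(1-\lambda)H(t)^2$. Hence, by \eqref{eq.Q},
\begin{align*}
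Q[H,H](t)-(1-\lambda)H(t)^2&=Q[H+P,H-P](t)\\
&=\int_0^t|(H+P)'(t-s)|\,(H-P)(s)\,ds.
\end{align*}
Dividing by $H(t)^2$ and using (P3), we obtain
\begin{equation}\label{eq.avg0}
\Bigl|\int_0^tk(t,s)\Bigl(1-\frac{w(s)}{w(t)}\Bigr)ds\Bigr|\le M\bigl((S/t)^\delta+(t/T)^\delta\bigr),
\end{equation}
where
\[
k(t,s)=\Bigl(\frac st\Bigr)^y\left(\frac{\rho_H(t-s)}{|H(t)|}+\frac{|y|}t\Bigl(1-\frac st\Bigr)^{y-1}\right).
\]
Dropping the first term in the bracket gives
\begin{equation}\label{eq.klower}
t\,k(t,xt)\ge|y|\,x^y(1-x)^{y-1},\qquad0<x<1.
\end{equation}
If $0<\eps<1$ and $\eps t\ge S$, then (P1) gives $\rho_H(\eps t)\le M\eps^{-1-M}|H(t)|/t$. Since $\rho_H$ is non-increasing, in this case
\begin{equation}\label{eq.kupper}
t\,k(t,xt)\le C_\eps x^y,\qquad0<x\le1-\eps.
\end{equation}

Let $t_1\ge S$ and $2t_1\le t<T$. By \eqref{eq.kupper} with $\eps=1/2$, (P2) and $1+y>1/2\ge\delta$, the interval $(0,t_1)$ contributes at most
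\[
\frac Ct\int_0^{t_1}\Bigl((s/t)^y+\frac{|H(s)|}{|H(t)|}\Bigr)ds\le C(t_1/t)^\delta
\]
to the integral in \eqref{eq.avg0}. Therefore
\begin{equation}\label{eq.avg}
\Bigl|\int_{t_1}^tk(t,s)\Bigl(1-\frac{w(s)}{w(t)}\Bigr)ds\Bigr|\le C_1E(t),\qquad E(t):=(t_1/t)^\delta+(t/T)^\delta.
\end{equation}

\begin{proof}[Proof of (i)]
Let $R$ be a large constant, to be chosen, and let $L\ge4$ satisfy $3RL^{-\delta}\le1$. Put
\[
\psi(t)=R\bigl((t/T)^\delta-(t_1/t)^\delta\bigr)\quad\text{for }t\ge Lt_1/4,
\]
and $\psi(t)=\psi(Lt_1/4)$ for smaller $t$. This function is continuous and non-decreasing, and its total increase on $[t_1,T/L]$ is at most $3RL^{-\delta}\le1$. Moreover,
\begin{equation}\label{eq.gain}
\psi(t)-\psi(s)\ge(1-2^{-\delta})RE(t),\qquad t\ge Lt_1,\quad t/4\le s\le t/2.
\end{equation}

Suppose that, for some $t\in[Lt_1,T/L]$, the maximum of $we^{-\psi}$ over $[t_1,t]$ is attained at $t$. Then for all $s\in[t_1,t]$,
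\[
1-\frac{w(s)}{w(t)}\ge1-e^{\psi(s)-\psi(t)}\ge\tfrac12\bigl(\psi(t)-\psi(s)\bigr)\ge0.
\]
By \eqref{eq.klower} and \eqref{eq.gain}, the integral in \eqref{eq.avg} is then at least $c_1RE(t)$, with $c_1>0$ independent of $R$ and $L$. Choosing $R=2C_1/c_1$ makes this impossible.

Consequently, for every $t\in[Lt_1,T/L]$, the maximum of $we^{-\psi}$ over $[t_1,t]$ is attained in $[t_1,Lt_1]$. This gives the upper bound with $C=3R$.

For the lower bound, consider the minimum of $we^{\psi}$ over $[t_1,t]$. If it were attained at $t\in[Lt_1,T/L]$, then $w(s)/w(t)-1\ge\psi(t)-\psi(s)$ on $[t_1,t]$. This contradicts \eqref{eq.avg} in the same way.
\end{proof}

\begin{proof}[Proof of (ii)]
By (i), the lower and upper limits $w_-$ and $w_+$ of $w$ at infinity lie in $(0,\infty)$. By (P1),
\begin{equation}\label{eq.lip}
|tw'(t)|\le(M+|y|)\,w(t),\qquad t\ge S.
\end{equation}
Suppose that $w_-<w_+$. Choose $u_n<v_n$ with $u_n\to\infty$, $w(u_n)\to w_-$ and $w(v_n)\to w_+$. Let $z_n$ maximise $w$ on $[u_n,v_n]$. Then $w(z_n)\to w_+$. By \eqref{eq.lip}, there is $\eps>0$ with $u_n\le(1-\eps)z_n$ for large $n$.

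Apply \eqref{eq.avg} with $t=z_n$ and $t_1=z_n^{1/2}$, so that its right side tends to zero. On $[(1-\eps)z_n,z_n]$ the factor $1-w(s)/w(z_n)$ is non-negative. On $[z_n^{1/2},(1-\eps)z_n]$ its negative part tends to zero uniformly, by the definition of $w_+$. The integral of $k(z_n,\cdot)$ over this last interval is bounded, by \eqref{eq.kupper}. Hence
\[
\int_{z_n^{1/2}}^{z_n}k(z_n,s)\Bigl|1-\frac{w(s)}{w(z_n)}\Bigr|\,ds\to0.
\]
By \eqref{eq.klower}, the functions $x\mapsto w(xz_n)$ converge to the constant $w_+$ in $L^1$ on compact subsets of $(0,1)$. By \eqref{eq.lip}, they converge uniformly on $[1/L,1]$ for each $L$.

Now apply (i) with $t_1=z_n/L$ and let $n\to\infty$. This gives $w_-\ge e^{-CL^{-\delta}}w_+$ for every $L\ge L_0$, which contradicts $w_-<w_+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~A.~D. Appleby and K.~Krol, Long memory in a linear stochastic Volterra differential equation, \emph{J. Math. Anal. Appl.} 380 (2011), 814--830.

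\bibitem{BGS} U.~Bengtzelius, W.~G\"otze and A.~Sj\"olander, Dynamics of supercooled liquids and the glass transition, \emph{J. Phys. C} 17 (1984), 5915--5934.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{CHS} A.~Crisanti, H.~Horner and H.-J. Sommers, The spherical $p$-spin interaction spin-glass model: the dynamics, \emph{Z. Phys. B} 92 (1993), 257--271.

\bibitem{DGM} A.~Dembo, A.~Guionnet and C.~Mazza, Limiting dynamics for spherical models of spin glasses at high temperature, \emph{J. Stat. Phys.} (2007); arXiv:math/0609546.

\bibitem{DS} A.~Dembo and E.~Subag, Dynamics for spherical spin glasses: Gibbs distributed initial conditions, arXiv:2503.23342.

\bibitem{Fra} T.~Franosch, Long-time limit of correlation functions, \emph{J. Phys. A} 47 (2014), 325004.

\bibitem{FFGMS} T.~Franosch, M.~Fuchs, W.~G\"otze, M.~R. Mayr and A.~P. Singh, Asymptotic laws and preasymptotic correction formulas for the relaxation near glass-transition singularities, \emph{Phys. Rev. E} 55 (1997), 7153--7176.

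\bibitem{FV} T.~Franosch and Th.~Voigtmann, Completely monotone solutions of the mode-coupling theory for mixtures, \emph{J. Stat. Phys.} 109 (2002), 237--259.

\bibitem{G85} W.~G\"otze, Properties of the glass instability treated within a mode coupling theory, \emph{Z. Phys. B} 60 (1985), 195--203.

\bibitem{Gbook} W.~G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids: A Mode-Coupling Theory}, Oxford University Press, 2009.

\bibitem{GS} W.~G\"otze and L.~Sj\"ogren, General properties of certain non-linear integro-differential equations, \emph{J. Math. Anal. Appl.} 195 (1995), 230--250.

\bibitem{Hau} R.~Haussmann, Some properties of mode coupling equations, \emph{Z. Phys. B} 79 (1990), 143--148.

\bibitem{Leu} E.~Leutheusser, Dynamical model of the liquid-glass transition, \emph{Phys. Rev. A} 29 (1984), 2765--2773.

\bibitem{Luc} Y.~Luchko, Maximum principle for the generalized time-fractional diffusion equation, \emph{J. Math. Anal. Appl.} 351 (2009), 218--223.

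\bibitem{Saal} M.~Saal, Well-posedness and asymptotics of some nonlinear integro-differential equations, \emph{J. Integral Equations Appl.} 25 (2013), 103--141.

\end{thebibliography}

\end{document}
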